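# The fundamental theorem of infinitesimal bendings from one product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fundamental theorem of infinitesimal variations of Dajczer and Jimenez, in every dimension, codimension and signature. The definition of the tensors associated with a bending and the three equations that they satisfy are both instances of one product rule for skew-symmetric block matrices. Existence, uniqueness and necessity then become three facts of calculus: a closed 1-form on a simply connected manifold is exact, a function with zero differential is constant, and $d^2=0$.

## 1. The theorem

Everything is smooth. Let $f\colon M^n\to\mathbb R^m$ be an isometric immersion of a connected manifold, with normal bundle $N$, second fundamental form $\alpha$ and shape operators $A_\eta$. We identify $X$ with $df(X)$, so that $M\times\mathbb R^m=TM\oplus N$. Throughout, $X,Y,Z$ are tangent and $\eta$ is normal. We write $\partial_X$ for the ordinary derivative of a vector- or matrix-valued function. We write $\nabla$ for the Levi-Civita connection, the normal connection, and the connections they induce.

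An *infinitesimal bending*, or *bending* for short, is a map $\tau\colon M\to\mathbb R^m$ such that
$$\langle d\tau(X),Y\rangle+\langle X,d\tau(Y)\rangle=0 .$$
It is *trivial* if $\tau=Df+v$ with constant $D\in\mathfrak{so}(m)$ and $v\in\mathbb R^m$.

A *pair* $(\beta,\mathcal E)$ consists of a symmetric tensor $\beta\colon TM\times TM\to N$ and a tensor $\mathcal E\colon TM\times N\to N$ such that each $\mathcal E(X,\cdot)$ is skew-symmetric. The *associated pair* of a bending $\tau$ is
$$
\begin{aligned}
\beta^\tau(X,Y)&=\big(\partial_X(d\tau(Y))-d\tau(\nabla_XY)\big)^\perp,\\
\mathcal E^\tau(X,\eta)&=\alpha(X,\mathcal Y\eta)+\big(d\tau(A_\eta X)\big)^\perp,
\end{aligned}\tag{1}
$$
where $\mathcal Y\colon N\to TM$ is defined by $\langle\mathcal Y\eta,X\rangle=-\langle\eta,d\tau(X)\rangle$. This is a pair: $\beta^\tau$ is the normal part of a Hessian, and the skew-symmetry of $\mathcal E^\tau$ is visible in (4) below.

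Given a pair, define $B_\eta$ by $\langle B_\eta X,Y\rangle=\langle\beta(X,Y),\eta\rangle$. The linearized Gauss, Codazzi and Ricci equations are
$$A_{\beta(Y,Z)}X+B_{\alpha(Y,Z)}X=A_{\beta(X,Z)}Y+B_{\alpha(X,Z)}Y,\tag{G}$$
$$(\nabla_X\beta)(Y,Z)-(\nabla_Y\beta)(X,Z)=\mathcal E(Y,\alpha(X,Z))-\mathcal E(X,\alpha(Y,Z)),\tag{C}$$
$$
\begin{aligned}
(\nabla_X\mathcal E)(Y,\eta)-(\nabla_Y\mathcal E)(X,\eta)={}&\beta(X,A_\eta Y)-\beta(A_\eta X,Y)\\
&+\alpha(X,B_\eta Y)-\alpha(B_\eta X,Y).
\end{aligned}\tag{R}
$$

Two pairs are *equivalent* if their difference is $(C\alpha,-\nabla C)$ for some skew-symmetric section $C$ of $\operatorname{End}N$.

**Theorem.**

**(a) Existence.** *If $M$ is simply connected, or more generally if $H^1(M;\mathbb R)=0$, then every pair satisfying* (G), (C), (R) *is equivalent to the associated pair of a bending.*

**(b) Uniqueness.** *Two bendings have equivalent associated pairs if and only if their difference is trivial.*

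**(c) Necessity.** *Every pair equivalent to the associated pair of a bending satisfies* (G), (C), (R).

For simply connected $M$, parts (a) and (b) give the Fundamental theorem of Dajczer and Jimenez [DJ1, Theorem 6]. That paper identifies bendings that differ by a trivial one, and identifies equivalent pairs. We have written these identifications out, as its authors do when they apply the theorem in [DJ2]. Remark 2 shows that they are needed. Parts (b) and (c) also recover Proposition 5 and the three equations of Proposition 2 of [DJ1].

## 2. Previous work and what is new

For surfaces in $\mathbb R^3$, the description of a bending by rotation and translation fields goes back to Darboux. See [Iz, §5] and [Ho, §3.2] for modern accounts of the rotation field. For hypersurfaces, the theorem is due to Dajczer and Vlachos [DV], who trace it to Sbrana; see also [DT, Theorem 14.11].

In arbitrary codimension, Markov [Ma] showed that solutions of the formally varied Gauss–Codazzi–Ricci equations yield infinitesimal bendings, also of higher order and in space forms. Moving-frame formulations appear in the survey [IMS] and, for surfaces in $\mathbb R^4$, in [Po, §4.2]. The invariant statement in terms of the tensors (1) is due to Dajczer and Jimenez. Their proof is the simplest complete proof of it known to me, and it is the one compared with here.

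**What is new is the proof.** It shares three ingredients with [DJ1]:

- the 1-form $\omega$ below, which is the right-hand side of their differential equation;
- the extension of $d\tau$ to a skew-symmetric matrix;
- the braid lemma, whose one-line proof is included.

The simplification comes from Lemma 2. It says that *the pairs equivalent to the associated pair of $\tau$ are exactly the differentials of the rotation fields of $\tau$*. This holds for every bending, and it is read off from the same formula that produces (G), (C), (R). The effect on the proof is as follows.

| Task | In [DJ1] | Here |
|---|---|---|
| Integrability | Expansion of a second-order commutator, using (G), (C), (R) and a fourth, dual Codazzi equation | Substitution in the product rule (2) |
| Constructing $\tau$ | Two successive integrations, with a parallel-tensor argument for skew-symmetry between them | One primitive of a form given explicitly by the data |
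| Finding the pair of $\tau$ | A further computation of both tensors | Lemma 2 |
| Uniqueness | A formula for the tangential Hessian, a formula for the derivative of $\mathcal Y$, then Proposition 5 | Lemma 2 with $\omega=0$ |
| Necessity | Three separate derivations, using the Gauss and Codazzi equations of $f$ | Lemma 2 and $d^2=0$ |

The only facts of submanifold theory that we use are the Gauss and Weingarten formulas,
$$\partial_XY=\nabla_XY+\alpha(X,Y),\qquad \partial_X\eta=-A_\eta X+\nabla_X\eta .$$
No curvature tensor appears. We use neither the Frobenius theorem nor the fundamental theorem of submanifolds.

## 3. The proof

Write $\alpha_X=\alpha(X,\cdot)$, $\beta_X=\beta(X,\cdot)$ and $\mathcal E_X=\mathcal E(X,\cdot)$. The adjoints of the first two are $\alpha_X^*\eta=A_\eta X$ and $\beta_X^*\eta=B_\eta X$.

With respect to $TM\oplus N$, a function $S\colon M\to\mathfrak{so}(m)$ has the block form
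$$S=[p,q,r]:=\begin{pmatrix}p&-q^*\\ q&r\end{pmatrix},\qquad p^*=-p,\quad r^*=-r .$$
The Gauss and Weingarten formulas say that $\partial_X=\nabla_X+a_X$ on $\mathbb R^m$-valued functions, where $a_X=[0,\alpha_X,0]$. Hence $\partial_XS=\nabla_XS+a_XS-Sa_X$. Multiplying the matrices gives the **product rule**
$$
\partial_X[p,q,r]=\big[\,\nabla_Xp+q^*\alpha_X-\alpha_X^*q,\;\;\nabla_Xq+\alpha_Xp-r\alpha_X,\;\;\nabla_Xr+q\alpha_X^*-\alpha_Xq^*\,\big].\tag{2}
$$

Define the *form of a pair* $(\beta,\mathcal E)$ to be the $\mathfrak{so}(m)$-valued 1-form
$$\omega_X=[0,\beta_X,\mathcal E_X].\tag{3}$$
The form determines the pair.

**Lemma 1.** *A pair satisfies* (G), (C), (R) *if and only if its form is closed.*

*Proof.* Let $X,Y$ be coordinate fields of a normal coordinate system. Then $d\omega(X,Y)=\partial_X\omega_Y-\partial_Y\omega_X$, and $\nabla_XY=0$ at the centre. Apply (2) with $[p,q,r]=[0,\beta_Y,\mathcal E_Y]$. At the centre, the three entries of $\partial_X\omega_Y$ are the maps
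$$
\begin{aligned}
Z&\longmapsto B_{\alpha(X,Z)}Y-A_{\beta(Y,Z)}X,\\
Z&\longmapsto(\nabla_X\beta)(Y,Z)-\mathcal E(Y,\alpha(X,Z)),\\
\eta&\longmapsto(\nabla_X\mathcal E)(Y,\eta)+\beta(Y,A_\eta X)-\alpha(X,B_\eta Y).
\end{aligned}
$$
Equations (G), (C), (R) say, respectively, that these three expressions are symmetric in $X$ and $Y$. ∎

A *rotation field* of a map $\tau\colon M\to\mathbb R^m$ is a function $D\colon M\to\mathfrak{so}(m)$ with $d\tau=D\,df$. A map that has a rotation field is a bending, because $D$ is skew-symmetric.

**Lemma 2.** *A pair is equivalent to the associated pair of a bending $\tau$ if and only if its form is $dD$ for some rotation field $D$ of $\tau$.*

*Proof.* Split $d\tau=p+q$ into its tangent and normal parts. The bending condition says that $p^*=-p$. So the rotation fields of $\tau$ are exactly the functions $D=[p,q,C]$, where $C$ is an arbitrary skew-symmetric section of $\operatorname{End}N$.

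Since $(\partial_X(pY))^\perp=\alpha_XpY$ and $\mathcal Y=-q^*$, definition (1) reads
$$\beta^\tau_X=\nabla_Xq+\alpha_Xp,\qquad \mathcal E^\tau_X=q\alpha_X^*-\alpha_Xq^* .\tag{4}$$
These expressions occur in (2), which therefore becomes
$$\partial_XD=\big[\,t_X,\;\;\beta^\tau_X-C\alpha_X,\;\;\mathcal E^\tau_X+\nabla_XC\,\big],\tag{5}$$
where $t_X$ denotes the skew-symmetric tangent block.

This block vanishes. Indeed, $0=d(d\tau)=dD\wedge df$ means that $(\partial_XD)Y=(\partial_YD)X$, so $t_XY=t_YX$. Hence
$$\langle t_XX,Y\rangle=-\langle X,t_XY\rangle=-\langle X,t_YX\rangle=0,$$
and $t=0$ by polarization.

Thus $dD$ is the form of the pair $(\beta^\tau-C\alpha,\ \mathcal E^\tau+\nabla C)$. As $C$ varies, these are exactly the pairs equivalent to $(\beta^\tau,\mathcal E^\tau)$. ∎

**Proof of the Theorem.**

(a) The form $\omega$ of the pair is closed by Lemma 1. The $\mathbb R^m$-valued 1-form $\omega f\colon X\mapsto\omega_Xf$ is also closed, because
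$$d(\omega f)(X,Y)=d\omega(X,Y)f+\omega_YX-\omega_XY=\beta(Y,X)-\beta(X,Y)=0 .$$
Since $H^1(M;\mathbb R)=0$, the form $(\omega,-\omega f)$ has a primitive $(D,v)\colon M\to\mathfrak{so}(m)\oplus\mathbb R^m$. Put
$$\tau=Df+v .$$
Then $d\tau=\omega f+D\,df-\omega f=D\,df$. So $\tau$ is a bending with rotation field $D$, and $dD=\omega$. By Lemma 2, its associated pair is equivalent to the given one.

(b) The associated pair depends linearly on the bending. So it suffices to show that the pair of $\tau$ is equivalent to $(0,0)$ exactly when $\tau$ is trivial. By Lemma 2, the first condition means that $\tau$ has a rotation field $D$ with $dD=0$. As $M$ is connected, this says that $\tau-Df$ is constant for some constant $D\in\mathfrak{so}(m)$.

(c) The form of such a pair is exact by Lemma 2, hence closed. Apply Lemma 1. ∎

## 4. Complements

The same argument gives an explicit formula for the bending, and it settles the existence question on every connected manifold.

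**Corollary.** *With no assumption on $H^1(M;\mathbb R)$, a pair with form $\omega$ is equivalent to the associated pair of a bending if and only if $\omega$ and $\omega f$ are exact. In that case, fix $x_0\in M$. Up to a trivial bending,*
$$\tau(x)=\int_0^1\omega_{\gamma'(s)}\big(f(x)-f(\gamma(s))\big)\,ds,\tag{6}$$
*where $\gamma$ is any smooth path from $x_0$ to $x$.*

*Proof.* If both forms are exact, the construction in (a) applies. Choosing the primitive $(D,v)$ that vanishes at $x_0$ gives (6), and (b) gives uniqueness. Conversely, suppose that the pair is equivalent to that of $\tau$. Lemma 2 gives a rotation field $D$ of $\tau$ with $\omega=dD$, and then $\omega f=d(Df-\tau)$. ∎

Formula (6) exhibits a bending as a superposition of infinitesimal rotations about points of the submanifold. It is an analogue of the Cesàro–Volterra formula of linear elasticity; for surfaces in $\mathbb R^3$, see [CGS].

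**Remark 1 (signature).** Positivity of the inner product was never used. The proof holds verbatim in a pseudo-Euclidean space whenever the induced metric is nondegenerate, with $\mathfrak{so}(m)$ read as the space of skew-adjoint endomorphisms. This covers the extension noted in [DJ1] and used in [DJ2].

**Remark 2 (the identifications are needed).** Consider the inclusion $\mathbb R^n\subset\mathbb R^{n+2}$, and let $J$ be the rotation of the normal plane by $\pi/2$. The pair $\beta=0$, $\mathcal E=dx_1\otimes J$ satisfies (G), (C), (R). But $\alpha=0$, so every bending has $\mathcal E^\tau=0$. Thus "equivalent" cannot be replaced by "equal" in (a). For hypersurfaces the two notions coincide, since then $C=0$.
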